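\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ML}{ML}
\newcommand{\To}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Adjacent arcs and the Lonely Runner Conjecture]{Adjacent arcs and the Lonely Runner Conjecture:\\ A short proof of a wider gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedert proved that for any $n$ distinct positive integer speeds, there is a time at which all $n$ runners on the unit circle are at distance at least $\frac1{2n}+\frac{1}{n^{5/3+o(1)}}$ from their common starting point. We give a short elementary proof, which yields the stronger bound
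$$\frac1{2n}+\frac1{n^{1+o(1)}}.$$
Its only external input is the divisor bound. An appendix, not needed for the main proof, refines the argument to recover the bound $\frac{1+c}{2n}$ of Hu and Jing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Lonely Runner Conjecture goes back to Wills \cite{Wills} and Cusick \cite{Cusick}, and owes its name to Goddyn \cite{BGGST}. It predicts that if $n+1$ runners set off together along a circular track of length one, at different constant speeds, then each of them is at some moment at least $\frac1{n+1}$ away from all the rest. After standard reductions, the runner in question stands still and the others have positive integer speeds. Write $\To=\mathbf{R}/\mathbf{Z}$, let $\lVert x\rVert_\To$ be the distance from $x$ to $\mathbf{Z}$, and define the \emph{maximum loneliness} of a finite set $V\subset\mathbf{N}$ by
$$\ML(V):=\max_{x\in\To}\,\min_{v\in V}\,\lVert vx\rVert_\To .$$

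\begin{conjecture}[Lonely Runner Conjecture]
Every set $V$ of $n$ distinct positive integers has $\ML(V)\geq\frac1{n+1}$.
\end{conjecture}

The set $\{1,\dots,n\}$ attains equality. Progress has come mainly in three directions; see the survey \cite{survey} for a full account.

\medskip

\par\textbf{(I) Small $n$:} A series of papers, the latest of them computer-assisted, has reached $n\leq14$; see \cite{Allikvere} and the references there.
\par\textbf{(II) Special sets of speeds:} The conjecture holds for sufficiently lacunary sets and for random sets \cite{survey}.
\par\textbf{(III) Bounds for all $V$:} The union bound gives $\ML(V)\geq\frac1{2n}$. Chen \cite{Chen}, Chen and Cusick \cite{ChenCusick}, and Perarnau and Serra \cite{PS} gained terms of order $n^{-2}$, and Tao \cite{Tao} gained $(\log n)^{1-o(1)}n^{-2}$. The first polynomial improvement is due to Bedert \cite[Theorem 1.3]{Bedert}, who proved that
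\begin{equation}\label{eq:bedert}
\ML(V)\geq\frac1{2n}+\frac1{n^{5/3+o(1)}}.
\end{equation}
His proof splits according to the additive dimension of $V$. Large dimension is treated with Riesz products and either Bonami's inequality or a sunflower bound. Small dimension is treated with an iterated rectification argument and a theorem on primes in short intervals. Very recently, Hu and Jing \cite{HuJing} obtained $\ML(V)\geq\frac{1+c}{2n}$ for an absolute constant $c>0$.

\medskip

The purpose of this paper is to give a short proof of \eqref{eq:bedert}, in the following stronger form.

\begin{theorem}\label{th:main}
Every set $V$ of $n$ distinct positive integers satisfies
$$\ML(V)\geq\frac1{2n}+\frac1{n^{1+o(1)}},$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $V$.
\end{theorem}

The proof consists of a union bound over a well-chosen set of times and a pigeonhole argument with fractions. It needs no dichotomy on $V$ and none of the tools listed above. In the Appendix we replace the pigeonhole step by a method of Koukoulopoulos and Maynard \cite{KM} and Green and Walker \cite{GW}, and so remove the $o(1)$.

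We claim no priority for the bounds themselves, since they follow from that of Hu and Jing. We know their preprint only through its mention in \cite{Beker}, so we cannot compare the two arguments or exclude an overlap.

\section{Overview of the proof}\label{sec:overview}
Fix a set $V$ of $n$ distinct positive integers, called \emph{speeds}, and put $\delta:=\ML(V)$. As in \cite{PS,Tao,Bedert}, we start from the fact that the Bohr sets
$$B_v:=\{x\in\To:\lVert vx\rVert_\To\leq\delta\},\qquad v\in V,$$
cover $\To$. Each has measure $2\delta$, so
$$\delta=\frac{1+\eps}{2n}\qquad\text{for some }\eps\geq0 .$$
We must show that $\eps\geq n^{-o(1)}$.

\begin{definition}
A speed $w$ is a \emph{neighbour} of a speed $v$ if $w<v$ and the numerator $w/\gcd(v,w)$ of the reduced fraction $w/v$ is at most $4n$. We write $N(v)$ for the set of neighbours of $v$.
\end{definition}

The idea is to look at the times just after the runner $v$ has left $[-\delta,\delta]$. If $\eps$ is small, the sets $B_w$ hardly overlap, so at most of these times another runner $w$ has only just entered $[-\delta,\delta]$. One would expect each $w$ to account for a proportion $2\delta\approx\frac1n$ of these handovers. It turns out that a slower runner accounts for at most $\delta(1+w/v)$ if it is a neighbour of $v$, and for at most $\delta$ otherwise. If $v$ is among the fastest runners, then almost every speed must therefore be a neighbour of $v$ of almost the same size. The precise statement is as follows.

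\begin{proposition}\label{prop:many}
Let $M$ be a positive integer with $\sqrt{\eps}\,n\leq M\leq n/2$. Then at least $M$ speeds $v$ satisfy
\begin{equation}\label{eq:many}
\sum_{w\in N(v)}\frac wv\geq n-70M .
\end{equation}
\end{proposition}

On the other hand, two speeds that are very close together cannot share many neighbours of this kind.

\begin{proposition}\label{prop:few}
Let $u<v$ be speeds and let $0<\eta\leq\frac12$. Then
$$\#\{w\in N(u)\cap N(v):w\geq(1-\eta)v\}\leq n^{o(1)}\Big(1+\eta n^2\,\frac{v-u}{v}\Big).$$
\end{proposition}

These propositions are proved in Sections \ref{sec:many} and \ref{sec:few}. We first show how they combine.

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Propositions \ref{prop:many} and \ref{prop:few}]
Put $M:=\lceil\sqrt\eps\,n\rceil+2$ and $\eta:=210M/n$. It suffices to show that $M\geq n^{1-o(1)}$, so we may assume that $\eta\leq\frac12$. Let $U$ be a set of $M$ speeds satisfying \eqref{eq:many}, and for $v\in U$ let
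$$S_v:=\{w\in N(v):w\geq(1-\eta)v\}.$$
Each speed contributes at most $1$ to the sum in \eqref{eq:many}, and each speed outside $S_v$ contributes at most $1-\eta$. Hence $|V\setminus S_v|\leq70M/\eta=n/3$, and
$$|S_u\cap S_v|\geq n/3\qquad\text{for all }u,v\in U .$$
Any $w\in S_u\cap S_v$ satisfies $(1-\eta)v\leq w<u$, so $\max U\leq(1+2\eta)\min U$. Some two consecutive elements $u<v$ of $U$ therefore have
$$\frac{v-u}{v}\leq\frac{2\eta}{M-1}\ll\frac1n .$$
For this pair, Proposition \ref{prop:few} gives $n/3\leq|S_u\cap S_v|\leq n^{o(1)}(1+\eta n)\leq n^{o(1)}M$.
\end{proof}

\section{Notation and prerequisites}
We write $f\ll g$ or $g\gg f$ if $|f|\leq Cg$ for an absolute constant $C$. Every term $n^{o(1)}$ depends on $n$ alone. Lebesgue measure on $\To$ is denoted by $\mu$. For $\delta<\frac12$, the set $B_w$ is the disjoint union of the $w$ arcs $\big[\frac{k-\delta}w,\frac{k+\delta}w\big]$ with $k\in\mathbf{Z}/w\mathbf{Z}$, which we call the \emph{$w$-arcs}.

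The one result we quote is the divisor bound \cite[Theorem 315]{HW}: for every $\kappa>0$ there is a constant $C_\kappa$ such that each positive integer $m$ has at most $C_\kappa m^\kappa$ divisors.

\section{Neighbours for speeds with small overlap}\label{sec:many}
This section contains the proof of Proposition \ref{prop:many}. Define the \emph{overlap} of a speed $v$ to be
$$O_v:=B_v\cap\bigcup_{w\in V\setminus\{v\}}B_w .$$
The next lemma is the heart of the argument. It uses the familiar fact that the relative position of $B_v$ and $B_w$ is governed by $\gcd(v,w)$, which also underlies the correlation formulae in \cite{AR,PS}.

\begin{lemma}\label{lem:handover}
Suppose that $\delta\leq\frac13$. Let $v$ be a speed, and let $m$ be the number of speeds larger than $v$. Then
$$\sum_{w\in N(v)}\frac wv\geq n-2\eps n-17m-16n^2\mu(O_v).$$
\end{lemma}

\begin{proof}
Put $\tau:=\delta/4$ and consider the set of times
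$$W:=\{x\in\To:\ vx\in(\delta,\delta+\tau)\bmod 1\ \text{ and }\ x-\tau/v\notin O_v\}.$$
It is disjoint from $B_v$, so it is covered by the other Bohr sets, and
\begin{equation}\label{eq:union}
\tau-\mu(O_v)\leq\mu(W)\leq\sum_{w\in V\setminus\{v\}}\mu(W\cap B_w).
\end{equation}
Fix a speed $w\neq v$, and set $b:=w/\gcd(v,w)$ and $L:=\delta(1+v/w)$. Note that $L>\tau$. If $x\in W$, then $x-\tau/v$ lies in $B_v\setminus O_v$, and hence not in $B_w$.

Consider a $w$-arc which meets $W$, with left endpoint $z=(k-\delta)/w$. If $z+y\in W$ with $0\leq y\leq2\delta/w$, then $y<\tau/v$, since otherwise $z+y-\tau/v$ would lie in the same arc. It follows that $vz\equiv\delta+t\pmod 1$ for a unique $t\in(-\tau,\tau)$, and that every such $y$ satisfies $vy\in[0,\tau)\cap(-t,\tau-t)$. The arc therefore meets $W$ in measure at most $(\tau-|t|)/v$. This measure is also at most the length $2\delta/w$ of the arc.

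Now $L+t\equiv vk/w\pmod1$. As $k$ runs over $\mathbf{Z}/w\mathbf{Z}$, the number $vk/w$ runs over the multiples of $1/b$ modulo $1$, taking each value $w/b$ times. Consequently
\begin{equation}\label{eq:pair}
\mu(W\cap B_w)\leq\frac wb\sum_{\substack{|t|<\tau\\ L+t\in\frac1b\mathbf{Z}}}\min\Big(\frac{\tau-|t|}{v},\frac{2\delta}{w}\Big).
\end{equation}

\par\textbf{Case I: $w>v$.} Here $0<L+t<9\tau$, so the sum in \eqref{eq:pair} has at most $9\tau b$ terms. Each is at most $2\delta/w$, and so $\mu(W\cap B_w)\leq18\delta\tau$.

\smallskip
\par\textbf{Case II: $w<v$ and $2\tau b>1$.} The sum has at most $2\tau b+1\leq4\tau b$ terms. Each is at most $\tau/v$, and so $\mu(W\cap B_w)\leq4\tau^2=\delta\tau$.

\smallskip
\par\textbf{Case III: $w<v$ and $2\tau b\leq1$.} Here $b\leq2/\delta\leq4n$, so $w\in N(v)$. The sum has at most one term. If it has one, then $L+t$ is a positive multiple of $1/b$, so $1/b\leq L+|t|$. As $L>\tau$, we obtain
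$$\mu(W\cap B_w)\leq\frac wv\,(L+|t|)(\tau-|t|)\leq\frac wv\,L\tau=\delta\tau\Big(1+\frac wv\Big).$$

Inserting these bounds into \eqref{eq:union} and dividing by $\delta\tau=\delta^2/4$ gives
$$\frac1\delta-\frac{4\mu(O_v)}{\delta^2}\leq n+17m+\sum_{w\in N(v)}\frac wv .$$
The lemma follows, because $2n(1-\eps)\leq1/\delta\leq2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
The hypotheses give $n\geq2$ and $\eps\leq M^2/n^2\leq\frac14$, so $\delta\leq\frac13$. The function $\Phi:=\sum_{v\in V}\mathbf{1}_{B_v}$ is everywhere at least $1$, and hence
$$\sum_{v\in V}\mu(O_v)=\int_{\{\Phi\geq2\}}\Phi\,d\mu\leq2\int_\To(\Phi-1)\,d\mu=2\eps .$$
Thus at least $M$ of the $2M$ largest speeds have $\mu(O_v)\leq2\eps/M\leq2M/n^2$. Since $2\eps n\leq M$, Lemma \ref{lem:handover} shows that for each of these speeds the sum in \eqref{eq:many} is at least $n-M-34M-32M$.
\end{proof}

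\section{Common neighbours for speeds with small difference}\label{sec:few}
It remains to prove Proposition \ref{prop:few}. The closeness of $u$ and $v$ enters only through the inequality $\gcd(u,v)\leq v-u$. Its use in bounding the size of sets with large pairwise greatest common divisors is recorded in \cite[Section 1]{GW}, where it is credited to Chase.

\begin{proof}[Proof of Proposition \ref{prop:few}]
Let $S$ be the set to be counted, which we may assume is non-empty. Put $H:=4n$ and $g:=\gcd(u,v)$, and write $u=gu'$ and $v=gv'$.

For $w\in S$, write $w/g=r/s$ in lowest terms. The reduced numerators of $w/u$ and $w/v$ are $r/\gcd(r,u')$ and $r/\gcd(r,v')$, and both are at most $H$. Multiplying them and using that $u'$ and $v'$ are coprime, we get
\begin{equation}\label{eq:class}
r^2\leq H^2D,\qquad\text{where }D=D(w):=\gcd(r,u'v').
\end{equation}
If distinct elements $w_1=gr_1/s_1$ and $w_2=gr_2/s_2$ of $S$ have the same value of $D$, then $D$ divides both $r_1$ and $r_2$, so
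$$\Big|\frac1{w_1}-\frac1{w_2}\Big|=\frac{|s_1r_2-s_2r_1|}{g\,r_1r_2}\geq\frac{D}{g\,r_1r_2}\geq\frac1{gH^2}.$$
The reciprocals of the elements of $S$ lie in an interval of length $2\eta/v$. Each value of $D$ therefore occurs at most $1+2\eta H^2g/v\leq1+2\eta H^2(v-u)/v$ times.

Finally, \eqref{eq:class} and $D\leq r$ give $r\leq H^2$, so any $w\in S$ shows that $u'<v'\leq2w/g\leq2H^2$. Since $D$ divides $u'v'\leq4H^4$, the divisor bound leaves only $n^{o(1)}$ possible values of $D$.
\end{proof}

This completes the proof of Theorem \ref{th:main}, and with it that of \eqref{eq:bedert}.

\clearpage
\appendix
\section*{Appendix}
Nothing above depends on this appendix. Its purpose is to show that Proposition \ref{prop:many} also leads to the bound of Hu and Jing.

\begin{thm*}
There is an absolute constant $c>0$ such that $\ML(V)\geq\frac{1+c}{2n}$ whenever $n=|V|$ is sufficiently large.
\end{thm*}

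For a positive rational $a/b$ in lowest terms, put $h(a/b):=ab$. Given $0<\eta\leq\frac12$, call a finite set of positive rationals \emph{narrow} if it lies in an interval of the form $[(1-\eta)X,X]$. The following lemma replaces Proposition \ref{prop:few}. It is a short-interval variant of the main theorem of Green and Walker \cite{GW}. The proof is theirs, built on ideas from \cite{KM}; we only adjust the quantity being optimised so that it keeps track of $\eta$.

\begin{lem*}
Let $A,B$ be narrow sets, and let $E\subset A\times B$ be a non-empty set of pairs $(v,w)$ with $h(v/w)\leq T$. Then
$$Q:=\frac{|E|^3}{|A|^2|B|^2(\eta T+T^{9/10})}\ll1 .$$
\end{lem*}

\begin{proof}
Suppose that the prime $p$ occurs in the factorisation of some element of $A\cup B$. Let $A_i\subset A$ and $B_j\subset B$ consist of the elements of $p$-adic valuation $i$ and $j$ respectively, and set
$$\alpha_i:=\frac{|A_i|}{|A|},\qquad\beta_j:=\frac{|B_j|}{|B|},\qquad\rho_{ij}:=\frac{|E\cap(A_i\times B_j)|}{|E|},\qquad\sigma_{ij}:=\lambda^{|i-j|}(\alpha_i\beta_j)^{2/3},$$
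where $\lambda:=p^{-3/10}$. If $\rho_{ij}>0$, we can \emph{remove} $p$ by passing to $p^{-i}A_i$, $p^{-j}B_j$, the induced set of pairs, and $T/p^{|i-j|}$. This preserves the hypotheses, introduces no new primes, and multiplies $Q$ by at least $(\rho_{ij}/\sigma_{ij})^3$.

Since $\sum\rho_{ij}=1$ and $\sum\sigma_{ij}\leq\sum\lambda^{|i-j|}(\alpha_i+\beta_j)\ll1$, any one prime can be removed while losing only a constant factor in $Q$. We do this for all primes up to a large absolute constant $p_0$. We then keep removing primes for as long as this can be done without decreasing $Q$. At the end, each prime $p$ that still occurs exceeds $p_0$ and has $\rho_{ij}\leq\sigma_{ij}$ for all $i,j$.

Fix such a prime. Choose $k$ to maximise $\alpha_k\beta_k$, and write $\alpha_k\beta_k=1-\gamma$. Then $\sum_{i\neq k}\alpha_i\leq\gamma$ and $\sum_{j\neq k}\beta_j\leq\gamma$. Writing $\frac23=\frac16+\frac12$ and applying Cauchy--Schwarz, we find that
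$$\sum_i\rho_{ii}\leq(1-\gamma)^{1/6}\leq1-\frac\gamma6\qquad\text{and}\qquad\sum_{\substack{i,j\neq k\\ i-j=\ell}}\rho_{ij}\leq\lambda^{|\ell|}\gamma^{4/3}\quad(\ell\in\mathbf{Z}).$$
For $\ell\neq0$ there are two further terms with $i-j=\ell$, each at most $\lambda^{|\ell|}\gamma^{2/3}$. Hence $\gamma/6\leq\sum_{i\neq j}\rho_{ij}\ll\lambda\gamma^{2/3}$. It follows that $\gamma\ll\lambda^3$, and so
$$\sum_{i,j\neq k}\rho_{ij}\ll\gamma^{4/3}\ll p^{-6/5}.$$
Dividing both $A$ and $B$ by $p^k$, we may assume that $k=0$ for every $p$. If $p_0$ is large enough, summing over $p$ gives a set $E'\subset E$ with $|E'|\geq|E|/2$ such that no prime occurs in both members of a pair in $E'$. These pairs satisfy $h(v)h(w)=h(v/w)\leq T$.

A narrow set has at most $1+2\eta Y$ elements with $h\leq Y$. Indeed, a reduced fraction $a/b\geq X/2$ with $ab\leq Y$ has $b^2\leq2Y/X$, so two such fractions differ by at least $X/(2Y)$. Now, at least $|E'|/(2|B|)$ elements $v\in A$ belong to at least $|E'|/(2|A|)$ pairs of $E'$. Choose one of them with $Y:=h(v)$ maximal, so that $1\leq Y\leq T$. Counting these elements, and then the partners of $v$, gives
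$$\frac{|E'|}{2|B|}\leq1+2\eta Y\qquad\text{and}\qquad\frac{|E'|}{2|A|}\leq1+\frac{2\eta T}Y .$$
Multiplying, we get $|E|^2\ll|A||B|(1+\eta T)$. As $|E|\leq|A||B|$, this proves that $Q\ll1$.
\end{proof}

\begin{proof}[Proof of the theorem]
Put $M:=\lceil\sqrt\eps\,n\rceil+2$ and $\eta:=10^6M/n$. It suffices to show that $\eta\gg1$, so assume that $\eta\leq\frac12$. Take a speed $v_0$ satisfying \eqref{eq:many}. As in Section \ref{sec:overview}, the narrow set $A:=V\cap[(1-\eta)v_0,v_0]$ omits at most $70M/\eta\leq n/10^4$ speeds.

Now apply Proposition \ref{prop:many} again, with $\lfloor n/1000\rfloor\geq M$ in place of $M$. It gives $\lfloor n/1000\rfloor$ speeds with at least $0.93n$ neighbours each. Hence the set $E$ of pairs $(v,w)\in A\times A$ with $w\in N(v)$ has size $|E|\gg n^2$. For such a pair, $w/v$ has numerator at most $4n$ and denominator at most $8n$. The lemma with $B=A$ and $T=32n^2$ gives $n^2\ll\eta n^2+n^{9/5}$, so $\eta\gg1$ for large $n$.
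\end{proof}

\end{document}
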